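\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Localized large time behaviour for\\ non-convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behaviour of non-negative compactly supported solutions to $\partial_t u=H(\nabla u)$ is determined, in any dimension, when $H$ has a non-degenerate saddle point at the origin. The support stays bounded and $t\,u(t)$ converges uniformly to a profile given by a pseudo-Euclidean eikonal equation. The result extends to Hamiltonians with a homogeneous principal part of any degree $q>1$. The profile is computed for all planar saddles in terms of the limit positivity set, and this set is identified when $H$ is homogeneous. Convergence is shown to fail for generic smooth sign-changing data supported in a double cone.
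\end{abstract}

\section{Introduction}\label{i}

The Hamilton-Jacobi equation
\begin{equation}\label{a1}
\partial_t u = H(\nabla u)\,, \quad (t,x)\in (0,\infty)\times\RR^N\,,
\end{equation}
describes an interface whose vertical velocity depends only on its slope. It has the planar solutions $\rho\cdot x+tH(\rho)$, and our purpose is to find out what becomes of a localized perturbation of such a plane when $H$ is neither convex nor concave. After subtracting the plane and passing to a moving frame, we may take $\rho=0$, $H(0)=0$, and $\nabla H(0)=0$. We thus prescribe
\begin{equation}\label{a2}
u(0)=u_0\,, \quad x\in\RR^N\,,
\end{equation}
where
\begin{equation}\label{a3}
u_0\in W^{1,\infty}(\RR^N) \;\mbox{ has compact support and }\; u_0\not\equiv 0\,.
\end{equation}

The case we have in mind is that of a \emph{saddle}: $H$ is continuous, of class $\mathcal{C}^2$ near the origin, and $D^2H(0)$ is invertible with eigenvalues of both signs. The proofs work under the following more general assumptions.
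\begin{itemize}
\item[(H1)] $H\in\mathcal{C}(\RR^N)$ is $\mathcal{C}^1$ near the origin, $H(0)=0$, and there is a function $G\in\mathcal{C}^1(\RR^N)$, positively homogeneous of degree $q>1$, such that $\nabla H(\xi)=\nabla G(\xi)+o(|\xi|^{q-1})$ as $\xi\to 0$.
\item[(H2)] $\nabla G(\xi)\ne 0$ for $\xi\ne 0$.
\item[(H3)] For each $x\ne 0$ there is $\xi$ such that $G(\xi)<0$ and $\xi\cdot x<0$.
\end{itemize}
A saddle satisfies them with $q=2$ and $G(\xi)=\xi\cdot D^2H(0)\xi/2$, the cone $\{G<0\}$ being then open, symmetric, and non-empty. Other examples in the plane are $|\xi_1|^q-|\xi_2|^q$ and $\xi_1^3-3\xi_1\xi_2^2$. With the notation
$$
\alpha:=\frac{1}{q-1}\,, \qquad \gamma_q:=(q-1)\ q^{-q/(q-1)}\,,
$$
the main result reads as follows.

\begin{thm}\label{tha1}
Assume {\rm (H1)--(H3)}. Let $u$ be the viscosity solution to \eqref{a1}, \eqref{a2}, where $u_0$ is non-negative and satisfies \eqref{a3}. Then the open set
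\begin{equation}\label{a4}
\Omega:=\bigcup_{t\ge 0}\ \{x\in\RR^N\;:\; u(t,x)>0\}
\end{equation}
is bounded, and the Dirichlet problem
\begin{equation}\label{a5}
-G(\nabla w)=1 \;\mbox{ in }\;\Omega\,, \qquad w=0 \;\mbox{ on }\;\partial\Omega\,,
\end{equation}
has a unique viscosity solution $w_\Omega\in\mathcal{C}(\overline\Omega)$. This solution is positive in $\Omega$ and, once it is extended by zero to $\RR^N$,
\begin{equation}\label{a6}
\lim_{t\to\infty}\left\| t^{\alpha}\,u(t)-\gamma_q\ w_\Omega^{1+\alpha}\right\|_\infty=0\,.
\end{equation}
In particular, if $H$ is a saddle, then $t\,u(t)$ converges uniformly to $w_\Omega^2/4$.
\end{thm}

There is no smallness condition on $u_0$, and $H$ is only required to be continuous away from the origin. For a saddle, non-positive data are covered as well, since $-u$ solves \eqref{a1} with the saddle $\xi\mapsto -H(-\xi)$.

\begin{rem}\label{rea1}
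Neither {\rm (H2)} nor {\rm (H3)} can be removed. If {\rm (H1)} and {\rm (H2)} hold and {\rm (H3)} fails, then $\Omega$ is unbounded for every such $u_0$. Without {\rm (H2)}, the limit of $t^\alpha u(t)$ may be discontinuous. Both facts are proved at the end of Section~\ref{lp}.
\end{rem}

For $N=1$, the function $\partial_x u$ solves a scalar conservation law and the subject goes back to the $N$-waves of Lax \cite{Lx57}. In higher dimensions, convex and concave Hamiltonians can be treated with the Hopf-Lax formula. If $H(\xi)=|\xi|^q$, a non-negative bump keeps its height and spreads in a self-similar way, see \cite[Appendix~A]{La09}. If $H(\xi)=-|\xi|^q$, its positivity set does not move and \eqref{a6} holds with $w_\Omega=\dist(\cdot,\RR^N\setminus\Omega)$. Lauren\c cot and V\'azquez \cite{LV07} proved that this limit persists when a sufficiently degenerate diffusion is added, and theirs is the result closest to Theorem~\ref{tha1}. The convergence theorems of \cite{BIM13,BS00} allow some non-convex Hamiltonians, but they concern the stabilization of periodic solutions and give neither a rate nor a profile for a decaying solution.

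Saddles occur as growth velocities of the two-dimensional models in the anisotropic KPZ class \cite{BT18,Wo91}, for several of which \eqref{a1} is known to be the hydrodynamic limit \cite{LT19,Le20}. The fate of a bump under \eqref{a1} is the basis of Pr\"ahofer's heuristic explanation of the difference between this class and the isotropic one (\cite[Section~2.2]{Pr03}; we follow the account in \cite[Section~2.1]{To18}). In that picture the bump spreads in one direction while its height is eroded in the other. We are not aware of an earlier result giving its asymptotic shape for general data, even for $\partial_t u=\partial_1u\ \partial_2u$. According to Theorem~\ref{tha1}, the spreading stops at a finite distance, the height is asymptotic to a positive multiple of $1/t$, and the shape converges.

\medskip

It remains to describe $\Omega$ and $w_\Omega$. We call an open set $U\subset\RR^N$ \emph{saturated} if
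\begin{equation}\label{a7}
G(x-y)\le 0 \;\mbox{ whenever }\; x\in U\,,\ y\notin U\,,\ |x-y|=\dist(x,\RR^N\setminus U)\,.
\end{equation}
For a smooth set, this means that $G$ is non-positive on the inner normals. When $z=(z',z_N)\in\RR^{N-1}\times\RR$, we also use the notation
$$
\Gamma:=\{z\;:\;z_N>|z'|\}\,,\quad \langle z\rangle:=\sqrt{z_N^2-|z'|^2}\ \ (z\in\Gamma)\,,\quad I(a,b):=(a+\Gamma)\cap(b-\Gamma)\,.
$$

\begin{thm}\label{tha2}
Under the assumptions of Theorem~\ref{tha1}, the set $\Omega$ is saturated. Put $\Omega_0:=\{u_0>0\}$.
\begin{itemize}
\item[(a)] If $H=G$, then $\Omega$ is the smallest saturated set containing $\Omega_0$.
\item[(b)] If $H=G$ and $\Omega_0$ is convex, then
\begin{equation}\label{a8}
w_\Omega(x)=\Big( \inf_{G(\xi)=-1}\ \sup_{y\in\Omega_0}\ \xi\cdot(x-y) \Big)_+\,, \quad x\in\RR^N\,.
\end{equation}
\item[(c)] Let $N\ge2$ and $G(\xi)=|\xi'|^2-\xi_N^2$. An open set is saturated if and only if it contains $I(a,b)$ whenever it contains a segment $[a,b]$ with $b-a\in\Gamma$. Moreover, $w_\Omega=\min\{T_+,T_-\}$ in $\Omega$, where
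\begin{equation}\label{a9}
T_\pm(x):=\sup\left\{ \langle z\rangle\;:\; z\in\Gamma\,,\ [x,x\pm z]\subset\Omega \right\}\,.
\end{equation}
\end{itemize}
\end{thm}

For $H=G$ the limit thus depends on $u_0$ only through $\Omega_0$. For instance, if $\partial_tu=\partial_1u\ \partial_2u$ and $\Omega_0=(0,1)^2$, then \eqref{a8} gives
\begin{equation}\label{a10}
\lim_{t\to\infty} t\,u(t,x)=\min\{x_1,x_2\}-x_1x_2\,, \quad x\in[0,1]^2\,.
\end{equation}
For $H\ne G$ we do not compute $\Omega$ from $u_0$. Part~(c) requires neither $H=G$ nor convexity, and applies to every planar saddle after a linear change of variables. The functions $T_\pm$ are the two cosmological times of $\Omega$, viewed as a subset of Minkowski space \cite{AGH98}. Regular cosmological times are known to provide viscosity solutions to the Lorentzian eikonal equation \cite{CJ14}.

The sign condition in Theorem~\ref{tha1} is essential, even for smooth data and quadratic Hamiltonians.

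\begin{thm}\label{tha3}
Let $1\le k<N$, write $x=(x',x'')\in\RR^k\times\RR^{N-k}$, and take $H(\xi)=|\xi'|^2-|\xi''|^2$. Put $\Sigma:=\{|x'|+|x''|<1\}$ and let $\mathcal{E}$ be the Fr\'echet space of $\mathcal{C}^\infty$ functions on $\RR^N$ supported in $\overline\Sigma$. For all $u_0$ in a dense $G_\delta$ subset of $\mathcal{E}$, both functions
$$
V_+(x):=\frac14\left( (1-|x''|)_+^2-|x'|^2 \right)_+\,, \qquad V_-(x):=-\frac14\left( (1-|x'|)_+^2-|x''|^2 \right)_+
$$
are cluster points of $t\,u(t)$ in $L^\infty(\RR^N)$ as $t\to\infty$.
\end{thm}

Theorem~\ref{tha1} is proved with the relaxed half-limits of \cite{BP88}, which were applied to large time problems in \cite{NR99}. As in \cite{La09,LV07}, we take these limits in rescaled variables and identify them by a comparison argument of the type given in \cite{I87}. The difficulty is to show that the upper limit vanishes on $\partial\Omega$, a set about which nothing is known. In \cite{LV07} this comes from a Bernstein estimate tied to the form of the absorption term. For a saddle there is no coercivity, no semiconcavity, and no Hopf-Lax formula. We use instead the following estimate, which involves no sign condition on $G$ or $u$.

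\begin{prop}\label{pra4}
Assume {\rm (H1)}, {\rm (H2)}, and \eqref{a3}, and suppose that the solution $u$ to \eqref{a1}, \eqref{a2} vanishes for $t\ge0$ and $|x|\ge R$. There are $C_1>0$ depending only on $G$, and $\kappa>0$ depending only on $H$, $R$, and $\|\nabla u_0\|_\infty$, such that
\begin{equation}\label{a11}
|u(t,x)-u(t,y)|\le C_1\left(\frac Rt\right)^{\alpha}|x-y|+18\ \|u_0\|_\infty\ e^{-\kappa t/2}
\end{equation}
for $t>0$ and $x,y\in\RR^N$. If $H=G$, the last term may be omitted.
\end{prop}

The mechanism is that a characteristic carrying the slope $\xi$ has speed of order $|\xi|^{q-1}$, and so leaves $B(0,R)$ within a time of order $R|\xi|^{1-q}$. For a saddle, such an $R$ exists for every $u_0$ satisfying \eqref{a3}, by Lemma~\ref{leb2} applied to $u$ and $-u$. Hence $t\,\|u(t)\|_\infty$ is bounded also for sign-changing data, and only the convergence is lost in Theorem~\ref{tha3}.

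\medskip

Section~\ref{p} collects basic facts on \eqref{a1} and two barriers. Proposition~\ref{pra4} is proved in Section~\ref{g} and Theorem~\ref{tha1} in Section~\ref{cv}. Sections~\ref{lp} and~\ref{sc} contain the proofs of Theorems~\ref{tha2} and~\ref{tha3}, and the comparison principle for \eqref{a5} is given in the appendix.

We write $r_+:=\max\{r,0\}$, $M:=\|u_0\|_\infty$, and $L:=\|\nabla u_0\|_\infty$, and we often use the identity $\alpha q=1+\alpha$. Solutions, subsolutions, and supersolutions are understood in the viscosity sense.

\section{Preliminary results}\label{p}

We start with classical properties of \eqref{a1}, for which we refer to \cite{Bl94,CIL87,CL83}.

\begin{prop}\label{prb1}
Let $H\in\mathcal{C}(\RR^N)$ with $H(0)=0$ and let $u_0\in W^{1,\infty}(\RR^N)$. There is a unique bounded and Lipschitz continuous solution $u$ to \eqref{a1}, \eqref{a2}. It satisfies $\|u(t)\|_\infty\le M$ and $\|\nabla u(t)\|_\infty\le L$, and the map $u_0\mapsto u(t)$ is non-expansive in $L^\infty(\RR^N)$.

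The comparison principle holds for bounded uniformly continuous subsolutions and supersolutions, both in $\RR^N$ and in a ball, the functions being ordered on the parabolic boundary in the latter case.

Finally, $W(t,x,y):=u(t,x)-u(t,y)$ is a subsolution to
\begin{equation}\label{b1}
\partial_tW=H(\nabla_xW)-H(-\nabla_yW) \;\mbox{ in }\; (0,T]\times\RR^{2N}
\end{equation}
for every $T>0$.
\end{prop}

Assumption (H3) confines the positive part of the solution.

\begin{lem}\label{leb2}
Assume {\rm (H1)}, {\rm (H3)}, and \eqref{a3}. There is $R>0$ such that $u(t,x)\le0$ for $t\ge0$ and $|x|\ge R$.
\end{lem}

\noindent\textbf{Proof.} Let $u_0$ be supported in $B(0,R_0)$ and let $e$ be a unit vector with $G(e)<0$. By (H1),
\begin{equation}\label{b2}
H(\xi)=G(\xi)+o(|\xi|^q) \;\mbox{ as }\; \xi\to0\,,
\end{equation}
so there is $r>0$ such that $H(\theta e)\le0$ for $\theta\in[0,r]$. The function
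$$
S(x):=\min\left\{ M,\ \left( M+r\,(e\cdot x+R_0) \right)_+ \right\}
$$
lies above $u_0$, and its subdifferentials are contained in the segment $[0,re]$. It is thus a stationary supersolution to \eqref{a1}, and $u(t,x)\le0$ for $e\cdot x\le-R_0-M/r$. By (H3) and the compactness of the unit sphere, there are finitely many such vectors $e_i$ and $c>0$ for which $\min_i e_i\cdot x\le-c|x|$ in $\RR^N$. The lemma follows. \qed

\medskip

The second barrier shows that positivity persists, at the rate $t^{-\alpha}$.

\begin{lem}\label{leb3}
Assume {\rm (H1)} and \eqref{a3}. Let $B:=B(x_0,r)$ and $t_0\ge0$ be such that $u\ge0$ in $[t_0,\infty)\times\overline B$ and $u(t_0)>0$ in $\overline B$. There is $\e>0$ such that
\begin{equation}\label{b3}
u(t,x)\ge\e\ (1+t-t_0)^{-\alpha}\left( r^2-|x-x_0|^2 \right)^{1+\alpha}\,, \quad t\ge t_0\,,\ x\in B\,.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Put $\chi(x):=(r^2-|x-x_0|^2)^{1+\alpha}$ and let $S$ be the right-hand side of \eqref{b3}. By \eqref{b2} and the identity $\alpha q=1+\alpha$, there is $b>0$ such that $H(\xi)\ge-b|\xi|^q$ for $|\xi|\le1$ and $|\nabla\chi|^q\le b\chi$ in $B$. For $\e$ small we have $|\nabla S|\le1$, $S(t_0)\le u(t_0)$, and
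$$
\partial_tS-H(\nabla S)\le\e\ (1+t-t_0)^{-1-\alpha}\ \chi\ \left( b^2\e^{q-1}-\alpha \right)\le0\,.
$$
Since $S$ vanishes on $\partial B$, we obtain \eqref{b3} by comparison. \qed

\section{Gradient decay}\label{g}

We estimate $u(t,x)-u(t,y)$ by means of barriers for \eqref{b1}, as is customary for continuity estimates of viscosity solutions \cite{CIL87,IL90}. The barriers contain a weight which increases along characteristics, like the escape functions used for linear dispersive equations \cite{Do96}. This weight is built from the following vector field.

\begin{lem}\label{lec1}
Assume {\rm (H1)} and {\rm (H2)}. There are $\mu>0$, $\eta\in(0,1/2]$, and a vector field $X\in\mathcal{C}^1(\RR^N\setminus\{0\};\RR^N)$, positively homogeneous of degree zero with $|X|\le1$, all depending only on $G$, with the following property. For some $\delta>0$, the function $H$ is $\mathcal{C}^1$ in $B(0,2\delta)$ and
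\begin{equation}\label{c1}
\nabla H(\xi)\cdot X(z)\le-\mu\ s^{q-1} \quad\mbox{ if }\quad z\ne0\,,\quad 0<s\le\delta\,,\quad \left| \xi-s\frac z{|z|} \right|\le\eta s\,.
\end{equation}
If $H=G$, every $\delta>0$ is admissible.
\end{lem}

\noindent\textbf{Proof.} By (H2), the field $-\nabla G/(2|\nabla G|)$ is continuous on the unit sphere. A sufficiently close smooth approximation $X$ satisfies $|X(e)|\le1$ and $\nabla G(e)\cdot X(e)\le-3\mu$ for $|e|=1$ and some $\mu>0$. We extend it by homogeneity. By uniform continuity, there is $\eta\in(0,1/2]$ such that $\nabla G(\zeta)\cdot X(e)\le-2\mu$ for $|e|=1$ and $|\zeta-e|\le\eta$. As $\nabla G$ is positively homogeneous of degree $q-1$, this gives \eqref{c1} for all $s>0$ with $(G,2\mu)$ in place of $(H,\mu)$. We conclude by (H1). \qed

\medskip

In the rest of this section, $u$ and $R$ are as in Proposition~\ref{pra4} and $W(t,x,y)=u(t,x)-u(t,y)$. Fix a smooth function $\vartheta:\RR^N\to[0,1]$, supported in $B(0,2)$ and equal to one in $B(0,1)$, and put $\pi(x):=\vartheta(x/R)\,x$. Then $|\pi|\le2R$, and there is $\Lambda\ge1$, depending only on $G$, such that the operator norms of $D\pi$ and $DX$ satisfy
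$$
|D\pi(x)|\le\Lambda\,, \qquad |DX(z)|\le\Lambda/|z|\,.
$$
Let $T\ge0$ and $0<\e\le1/(4R)$, and let $s$ and $c$ be positive $\mathcal{C}^1$ functions on $[T,\infty)$ with $s\le\delta$. Writing $z:=x-y$ and $X(0):=0$, we define
\begin{equation}\label{c2}
\Phi(t,x,y):=s(t)\,|z|+c(t)+\e\ \beta(t,z)\ \pi(x)\cdot X(z)\,,
\end{equation}
where either $\beta(t,z)=c(t)$ or $\beta(t,z)=s(t)|z|$. In both cases, $|\nabla_z\beta|\le\beta/|z|$ for $z\ne0$ and
\begin{equation}\label{c3}
\e\,|\pi\cdot X|\le\frac12\,, \qquad \frac12\,(s|z|+c)\le\Phi\le\frac32\,(s|z|+c)\,.
\end{equation}

\begin{lem}\label{lec2}
Suppose that $W\le\Phi$ at $t=T$ and that
\begin{equation}\label{c4}
7\,\e R\Lambda\,\beta\le\eta\,s\,|z| \quad\mbox{ and }\quad \partial_t\Phi>-\mu\,\e\,\beta\,s^{q-1}
\end{equation}
at every point where $W>\Phi$. Then $W\le\Phi$ in $[T,\infty)\times\RR^{2N}$.
\end{lem}

\noindent\textbf{Proof.} Assume that $W-\Phi$ is positive somewhere in $[T,T']\times\RR^{2N}$. At a point of this strip where $W\ge\Phi$, we have
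$$
0<\frac12\,(s|z|+c)\le W\le\min\{2M,L|z|\}
$$
by \eqref{c3}, and one of $x$, $y$ lies in $B(0,R)$. These points therefore form a compact set which does not meet $\{z=0\}$. Hence $W-\Phi$ attains a positive maximum over the strip at some point $(t,x,y)$ with $t>T$ and $z\ne0$, near which $\Phi$ is $\mathcal{C}^1$. At this point, put $P:=-\nabla_y\Phi$ and $P':=\nabla_x\Phi$. Differentiating \eqref{c2}, we find
\begin{equation}\label{c5}
\left| P-s\frac z{|z|} \right|\le4\,\e R\Lambda\,\frac\beta{|z|}\,, \qquad P'-P=\e\,\beta\ D\pi(x)^{\top}X(z)\,.
\end{equation}

By \eqref{c4} and \eqref{c5}, $P\ne0$. This forces $|y|\le R$, since otherwise $W$ would be locally independent of $y$ and $\nabla_y\Phi$ would vanish at the maximum point. Now either $|x|>2R$ and $P'=P$, or $|z|\le3R$. In both cases $|P'-P|\le3\,\e R\Lambda\beta/|z|$. By \eqref{c4} and \eqref{c5}, the segment $[P,P']$ then lies in the closed ball with centre $sz/|z|$ and radius $\eta s$. In particular $P'\ne0$, which forces $|x|\le R$ as before. Thus $D\pi(x)$ is the identity and $P'-P=\e\beta X(z)$. It now follows from \eqref{b1} and \eqref{c1} that
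$$
\partial_t\Phi\le H(P')-H(P)=\e\,\beta\int_0^1\nabla H\left( P+\theta(P'-P) \right)\cdot X(z)\ d\theta\le-\mu\,\e\,\beta\,s^{q-1}\,,
$$
which contradicts \eqref{c4}. \qed

\medskip

\noindent\textbf{Proof of Proposition~\ref{pra4}.} We apply Lemma~\ref{lec2} twice. The first step removes, up to an exponentially small error, the large slopes at which we have no information on $H$.

\smallskip

\noindent\textsl{Step~1:} Take $T=0$, $s\equiv\delta/3$, and $\beta=c(t):=4Me^{-\kappa t}$, with
$$
\e:=\min\left\{ \frac1{4R}\,,\ \frac{\eta s}{14R\Lambda L} \right\}\,, \qquad \kappa:=\frac{\mu\,\e\,s^{q-1}}2\,.
$$
At $t=0$ we have $W\le2M\le\Phi$. Where $W>\Phi$, we have $c<2L|z|$ by \eqref{c3}, and the first inequality in \eqref{c4} follows. The second one holds because
$$
\partial_t\Phi=-\kappa\,c\ (1+\e\,\pi\cdot X)\ge-\frac34\ \mu\,\e\,\beta\,s^{q-1}\,.
$$
Lemma~\ref{lec2} and \eqref{c3} give
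\begin{equation}\label{c6}
W(t,x,y)\le\frac\delta2\ |x-y|+6M\ e^{-\kappa t}\,, \quad t\ge0\,.
\end{equation}

\smallskip

\noindent\textsl{Step~2:} Let now $T\ge0$ be arbitrary. Take $\e:=\eta/(7R\Lambda)$, $c\equiv12Me^{-\kappa T}$, and $\beta=s(t)|z|$, with
$$
s(t):=\left( \delta^{1-q}+\frac{(q-1)\,\mu\,\e}2\ (t-T) \right)^{-\alpha}\,.
$$
Then $s(T)=\delta$ and $s'=-\mu\e s^q/2$. By \eqref{c3} and \eqref{c6}, $W\le\Phi$ at $t=T$. The first condition in \eqref{c4} is an equality. The second one holds where $W>\Phi$, since there $z\ne0$ and
$$
\partial_t\Phi=s'\,|z|\ (1+\e\,\pi\cdot X)\ge-\frac34\ \mu\,\e\,\beta\,s^{q-1}\,.
$$
Consequently, for $t>T$,
$$
W(t,x,y)\le\frac32\left( \frac{14R\Lambda}{(q-1)\,\mu\,\eta\,(t-T)} \right)^{\alpha}|x-y|+18M\ e^{-\kappa T}\,.
$$
Choosing $T=t/2$ and exchanging $x$ and $y$, we obtain \eqref{a11}.

If $H=G$, we skip Step~1 and perform Step~2 with $T=0$, $\delta=2L$, and an arbitrary constant $c>0$. We then let $c\to0$. \qed

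\section{Convergence to a separate variables solution}\label{cv}

The function
$$
v(\tau,x):=e^{\alpha\tau}\ u(e^\tau,x)\,, \quad (\tau,x)\in[0,\infty)\times\RR^N\,,
$$
solves
\begin{equation}\label{d1}
\partial_\tau v=\alpha\,v+e^{\alpha q\tau}\ H\left( e^{-\alpha\tau}\,\nabla v \right)\,.
\end{equation}
Its relaxed half-limits are
$$
v_*(x):=\liminf_{(\tau,y)\to(\infty,x)}v(\tau,y)\,, \qquad v^*(x):=\limsup_{(\tau,y)\to(\infty,x)}v(\tau,y)\,.
$$

\begin{lem}\label{led1}
Under the assumptions of Proposition~\ref{pra4}, the functions $v_*$ and $v^*$ are bounded and Lipschitz continuous, and
\begin{equation}\label{d2}
v_*(x)=\liminf_{\tau\to\infty}v(\tau,x)\,, \qquad v^*(x)=\limsup_{\tau\to\infty}v(\tau,x)\,.
\end{equation}
Moreover, $v^*$ is a subsolution and $v_*$ is a supersolution to
\begin{equation}\label{d3}
-\alpha\,V-G(\nabla V)=0 \;\mbox{ in }\; \RR^N\,.
\end{equation}
\end{lem}

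\noindent\textbf{Proof.} By \eqref{a11},
$$
|v(\tau,x)-v(\tau,y)|\le C_1R^\alpha\ |x-y|+18M\ \exp\left( \alpha\tau-\frac\kappa2\,e^\tau \right)\,.
$$
The last term tends to zero as $\tau\to\infty$, and $v(\tau,y)=0$ for $|y|\ge R$. This gives the boundedness of $v$, the identities \eqref{d2}, and the Lipschitz continuity of both limits.

Next, $v_*$ and $v^*$ are the relaxed half-limits as $\lambda\to\infty$ of the translates $v(\cdot+\lambda,\cdot)$. By \eqref{b2}, $e^{\alpha q\tau}H(e^{-\alpha\tau}\xi)$ converges to $G(\xi)$ locally uniformly as $\tau\to\infty$. By the stability theorem for half-limits \cite[Th\'eor\`eme~4.1]{Bl94}, $v^*$ is a subsolution and $v_*$ is a supersolution to $\partial_\tau V=\alpha V+G(\nabla V)$. As they do not depend on $\tau$, this is the last assertion. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{tha1}.} We have $u\ge0$ by comparison. By Lemma~\ref{leb2}, $\Omega\subset B(0,R)$ for some $R>0$, so that Lemma~\ref{led1} applies. If $x\notin\Omega$, then $v(\tau,x)=0$ for all $\tau$, and \eqref{d2} yields
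\begin{equation}\label{d4}
v_*=v^*=0 \;\mbox{ in }\; \RR^N\setminus\Omega\,.
\end{equation}
If $x\in\Omega$, then $u(t_0)$ is positive in a closed ball centred at $x$ for some $t_0$, and Lemma~\ref{leb3} yields
\begin{equation}\label{d5}
0<v_*\le v^* \;\mbox{ in }\; \Omega\,.
\end{equation}

Define non-negative functions $w_*$ and $w^*$ by $v_*=\gamma_q\,w_*^{1+\alpha}$ and $v^*=\gamma_q\,(w^*)^{1+\alpha}$. They are continuous, positive in $\Omega$, and zero elsewhere. If $w$ is smooth and positive and $V=\gamma_q\,w^{1+\alpha}$, then $\nabla V=q^{-\alpha}w^\alpha\nabla w$ and
$$
-\alpha\,V-G(\nabla V)=q^{-1-\alpha}\ w^{1+\alpha}\ \left( -G(\nabla w)-1 \right)\,.
$$
Viscosity inequalities are preserved by a $\mathcal{C}^1$ change of unknown with positive derivative \cite[Proposition~II.2.5]{BdCD97}. Thus $w^*$ is a subsolution and $w_*$ is a supersolution to $-G(\nabla w)=1$ in $\Omega$. Proposition~\ref{prap1} gives $w^*\le w_*$, whence $w^*=w_*$ by \eqref{d5}. This function solves \eqref{a5}, and it is the only solution by Proposition~\ref{prap1} again.

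Finally, the equality $v_*=v^*$ implies that $v(\tau)$ converges to $\gamma_q\,w_\Omega^{1+\alpha}$ locally uniformly \cite[Lemme~4.1]{Bl94}. All these functions vanish outside $B(0,R)$, and \eqref{a6} follows. \qed

\section{The limit positivity set and the profile}\label{lp}

We prove the assertions of Theorem~\ref{tha2} in the order in which they are stated.

\medskip

\noindent\textbf{Proof of Theorem~\ref{tha2}: saturation and (a).} The limit $V:=\gamma_q\,w_\Omega^{1+\alpha}$ is a non-negative supersolution to \eqref{d3}, hence a supersolution to $-G(\nabla V)=0$ in $\RR^N$. By homogeneity, so is $\min\{nV,1\}$ for each $n\ge1$. The lower half-limit of this sequence is the indicator function $\mathbf{1}_\Omega$, which is therefore also a supersolution. Let $x$ and $y$ be as in \eqref{a7} with $U=\Omega$. The function $z\mapsto1-|z-x|^2/|y-x|^2$ touches $\mathbf{1}_\Omega$ from below at $y$, where its gradient is a positive multiple of $x-y$. Thus $G(x-y)\le0$ and $\Omega$ is saturated.

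Assume now that $H=G$. Let $U\ne\RR^N$ be a saturated set containing $\Omega_0$ and put $d:=\dist(\cdot,\RR^N\setminus U)$. Suppose that a $\mathcal{C}^1$ function $f$ touches $d^2$ from below at $x$, and let $y\notin U$ satisfy $|x-y|=d(x)$. Then $f$ also touches $|\cdot-y|^2$ from below at $x$. Hence $\nabla f(x)=2(x-y)$ and $G(\nabla f(x))\le0$. It follows that, for $\e>0$,
$$
S_\e:=\min\left\{ M,\ \e+\frac{L^2d^2}{4\e} \right\}
$$
is a bounded Lipschitz continuous stationary supersolution to \eqref{a1}. Since $u_0\le\min\{M,Ld\}\le S_\e$, we get $u(t)\le\e$ outside $U$ for all $t\ge0$. Letting $\e\to0$ gives $\Omega\subset U$. \qed

\medskip

The other two parts rest on a sweeping argument. It is modelled on the deformation of non-characteristic surfaces in global versions of Holmgren's theorem. Lemmas~\ref{lee2} and~\ref{lee3} are the counterparts of \cite[Theorem~8.6.8]{Ho83} and of the timelike tube theorem \cite{Bo61}, respectively.

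\begin{lem}\label{lee1}
Let $U$ be saturated. Let $(K_\sigma)_{\sigma\in[0,1]}$ be non-empty compact sets depending continuously on $\sigma$ for the Hausdorff distance, with $K_0\subset U$ and $K_1\not\subset U$. There are $\sigma\in(0,1)$, $x\in K_\sigma\setminus K_0$, and $\xi\ne0$ such that $G(\xi)\le0$ and
\begin{equation}\label{e1}
\xi\cdot(z-x)\ge0 \;\mbox{ whenever }\; [x,z]\subset K_\sigma\,.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} The distance from $K_\sigma$ to $\RR^N\setminus U$ is continuous in $\sigma$, has a positive value $r$ at $\sigma=0$, and vanishes at $\sigma=1$. Choose $\sigma$ for which it equals $r/2$, and $x\in K_\sigma$, $y\notin U$ with $|x-y|=r/2$. Then $x\in U\setminus K_0$, and $\xi:=x-y$ satisfies $G(\xi)\le0$ by \eqref{a7}. If $[x,z]\subset K_\sigma$, then $\theta\mapsto|\xi+\theta(z-x)|^2$ attains its minimum over $[0,1]$ at $\theta=0$, which gives \eqref{e1}. \qed

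\medskip

We put $\mathcal{N}:=\{\xi\;:\;|\xi|=1\,,\ G(\xi)\le0\}$.

\begin{lem}\label{lee2}
Let $U$ be saturated and let $K\subset U$ be a compact convex set with non-empty interior. If $x_1\in\RR^N$ satisfies
\begin{equation}\label{e2}
\xi\cdot x_1>\min_{y\in K}\ \xi\cdot y \;\mbox{ for all }\; \xi\in\mathcal{N}\,,
\end{equation}
then $x_1\in U$.
\end{lem}

\noindent\textbf{Proof.} An interior point $x_0$ of $K$ satisfies \eqref{e2}, and hence so does $x_\sigma:=(1-\sigma)x_0+\sigma x_1$ for $\sigma\in[0,1]$. Let $K_\sigma$ be the convex hull of $K\cup\{x_\sigma\}$. For $\xi\in\mathcal{N}$, the minimum of $y\mapsto\xi\cdot y$ over $K_\sigma$ is then attained only in $K_0=K$. If $x_1\notin U$, Lemma~\ref{lee1} provides $\sigma$ and $\xi\in\mathcal{N}$ for which it is attained outside $K_0$, a contradiction. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{tha2}~(b).} Put
$$
m(x,\xi):=\sup_{y\in\Omega_0}\xi\cdot(x-y)\,, \quad \omega(x):=\inf_{G(\xi)=-1}m(x,\xi)\,, \quad D:=\Big\{ x\;:\;\min_{\xi\in\mathcal{N}}m(x,\xi)>0 \Big\}\,.
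$$
The function $m$ is continuous, affine in $x$, and convex and positively homogeneous of degree one in $\xi$.

\smallskip

\noindent\textsl{Step~1: $\Omega=D$.} For $\xi\in\mathcal{N}$, the half-space $\{m(\cdot,\xi)>0\}$ contains $\Omega_0$ and is saturated, its inner normal being $\xi$. Thus $\Omega\subset D$ by (a). Conversely, let $x_1\in D$. Let $K\subset\Omega_0$ be the image of $\overline{\Omega_0}$ under a homothety centred in $\Omega_0$ with ratio less than one. If the ratio is close enough to one, \eqref{e2} holds, and $x_1\in\Omega$ by Lemma~\ref{lee2}.

\smallskip

\noindent\textsl{Step~2: $\omega\le0$ outside $D$.} If $x\notin D$, there is $\xi_0\in\mathcal{N}$ with $m(x,\xi_0)\le0$. Put $\xi_h:=\xi_0-h\nabla G(\xi_0)$. By (H2), there are $c,C>0$ such that $G(\xi_h)\le-ch$ and $m(x,\xi_h)\le Ch$ for small $h>0$. Therefore
$$
\omega(x)\le\frac{m(x,\xi_h)}{(-G(\xi_h))^{1/q}}\le C\,c^{-1/q}\ h^{1-1/q}\,,
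$$
and we let $h\to0$.

\smallskip

\noindent\textsl{Step~3: $\omega$ solves \eqref{a5}.} For $x$ in a compact subset of $D$, there is $c>0$ such that $m(x,\xi)\ge c|\xi|$ whenever $G(\xi)=-1$. Locally in $D$, the infimum defining $\omega$ is thus a minimum over a fixed compact set, and $\omega$ is positive and continuous in $D$. Being an infimum of affine functions, $\omega$ is upper semicontinuous in $\RR^N$. By Step~2, $\omega_+$ is then continuous in $\RR^N$ and vanishes outside $D$.

Fix $x\in D$ and let $\Xi$ be the set of minimizers in the definition of $\omega(x)$. A test function touching $\omega$ from below at $x$ also touches $m(\cdot,\xi)$ from below for $\xi\in\Xi$. Its gradient is then $\xi$, and $-G(\xi)=1$. The gradient $\xi$ of a test function touching $\omega$ from above at $x$ belongs to the convex hull of $\Xi$, by the formula for the superdifferential of a minimum \cite[Proposition~II.2.13]{BdCD97}. Hence $m(x,\xi)\le\omega(x)$ by convexity. If we had $-G(\xi)=\lambda^q$ with $\lambda>1$, we would get
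$$
\omega(x)\le m(x,\xi/\lambda)\le\omega(x)/\lambda<\omega(x)\,.
$$
So $-G(\xi)\le1$. Thus $\omega_+$ solves \eqref{a5}, and \eqref{a8} follows by uniqueness. \qed

\medskip

For part~(c), we recall the reverse Cauchy-Schwarz and triangle inequalities
\begin{equation}\label{e3}
z\cdot\zeta\ge\langle z\rangle\,\langle\zeta\rangle\,, \qquad \langle z+\zeta\rangle\ge\langle z\rangle+\langle\zeta\rangle\,, \qquad z,\zeta\in\Gamma\,.
\end{equation}

\begin{lem}\label{lee3}
Let $G(\xi)=|\xi'|^2-\xi_N^2$ and let $U$ be saturated. If $p_0\in I(a,b)$ and $[a,p_0]\cup[p_0,b]\subset U$, then $I(a,b)\subset U$.
\end{lem}

\noindent\textbf{Proof.} Assume that there is $p_1\in I(a,b)\setminus U$. The points $p_\sigma:=(1-\sigma)p_0+\sigma p_1$ lie in the convex set $I(a,b)$, and we apply Lemma~\ref{lee1} to $K_\sigma:=[a,p_\sigma]\cup[p_\sigma,b]$. The resulting point $x$ differs from $a$ and $b$. Hence $K_\sigma$ contains two segments $[x,x+z_+]$ and $[x,x-z_-]$ with $z_\pm\in\Gamma$, and $\xi\cdot z_+\ge0\ge\xi\cdot z_-$ by \eqref{e1}. But $\xi\ne0$ and $|\xi_N|\ge|\xi'|$, so that $z\mapsto\xi\cdot z$ is either positive on $\Gamma$ or negative on $\Gamma$. This is a contradiction. \qed

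\medskip

\noindent\textbf{Proof of Theorem~\ref{tha2}~(c).}

\smallskip

\noindent\textsl{Step~1: Saturated sets.} Lemma~\ref{lee3} with $p_0=(a+b)/2$ shows that a saturated set has the stated property. Conversely, let the open set $U$ have this property, and assume that $\xi:=x-y$ satisfies $G(\xi)>0$ for some $x$ and $y$ as in \eqref{a7}. Since $|\xi'|>|\xi_N|$, there is a unit vector $e\in\Gamma$ orthogonal to $\xi$. For small $h>0$, the points
$$
a:=y+h^{3/2}\xi-he\,, \qquad b:=y+h^{3/2}\xi+he
$$
lie in the ball $B(x,|\xi|)\subset U$, while $b-a\in\Gamma$ and $y\in I(a,b)$. Then $y\in U$, a contradiction.

\smallskip

\noindent\textsl{Step~2: $w_\Omega\le T_\pm$.} As $\Omega$ is open and bounded, $T_-$ is positive, bounded, and lower semicontinuous in $\Omega$. We extend it by zero to $\partial\Omega$. Let $x\in\Omega$ and $e\in\Gamma$, and let $h>0$ be such that $[x-he,x]\subset\Omega$. If $z\in\Gamma$ and $[x-he-z,x-he]\subset\Omega$, then $[x-he-z,x]\subset\Omega$ by Lemma~\ref{lee3}. Hence, by \eqref{e3},
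$$
T_-(x)\ge T_-(x-he)+h\,\langle e\rangle\,.
$$
The gradient $\xi$ of a test function touching $T_-$ from below at $x$ thus satisfies $\xi\cdot e\ge\langle e\rangle$ for all $e\in\Gamma$. This implies $\xi\in\overline\Gamma\setminus\{0\}$. For $\theta>0$ we may then take $e=(-\xi',\xi_N+\theta)$. The number $\lambda:=\xi\cdot e=-G(\xi)+\theta\xi_N$ is positive and $\langle e\rangle^2\ge\lambda$, so that $\lambda\ge\sqrt\lambda$ and $\lambda\ge1$. Letting $\theta\to0$ gives $-G(\xi)\ge1$. So $T_-$ is a supersolution to \eqref{a5}, and $w_\Omega\le T_-$ by Proposition~\ref{prap1}. The same argument with $-\Gamma$ in place of $\Gamma$ applies to $T_+$.

\smallskip

\noindent\textsl{Step~3: $w_\Omega\ge\min\{T_+,T_-\}$.} Let $x\in\Omega$ and let $z_\pm\in\Gamma$ satisfy $[x,x\pm z_\pm]\subset\Omega$. The set $I:=I(x-z_-,x+z_+)$ is contained in $\Omega$ by Lemma~\ref{lee3}. It is bounded, open, and convex, and it is saturated by Step~1. We apply (a) and (b) to the Hamiltonian $G$ and the initial condition $\dist(\cdot,\RR^N\setminus I)$. They show that \eqref{a5} has a solution $w_I$ in $I$, given by \eqref{a8} with $\Omega_0=I$. By Proposition~\ref{prap1}, $w_I\le w_\Omega$ in $I$.

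If $G(\xi)=-1$, then $\xi\in\Gamma$ or $-\xi\in\Gamma$. Since $x\pm z_\pm\in\overline I$, we deduce from \eqref{e3} that
$$
\sup_{y\in I}\ \xi\cdot(x-y)\ge\max\{\xi\cdot z_-,\ -\xi\cdot z_+\}\ge\min\{\langle z_-\rangle,\langle z_+\rangle\}\,.
$$
Thus $w_\Omega(x)\ge\min\{\langle z_-\rangle,\langle z_+\rangle\}$, and we take the supremum over $z_-$ and $z_+$. \qed

\medskip

\noindent\textbf{Proof of Remark~\ref{rea1}.} Assume (H1) and (H2), and suppose that (H3) fails. There is then $e\ne0$ such that $\xi\cdot e\ge0$ whenever $G(\xi)<0$. By (H2), $\mathcal{N}$ lies in the closure of $\{G<0\}$, so the inequality extends to $\xi\in\mathcal{N}$. In Section~\ref{cv} and in the proof that $\Omega$ is saturated, (H3) only served to show that $\Omega$ is bounded. So, if $\Omega$ were bounded, it would be saturated. Lemma~\ref{lee2}, applied to a closed ball in $\Omega$ with centre $x_0$, would then give $x_0+\lambda e\in\Omega$ for all $\lambda>0$, a contradiction.

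Next, $H(\xi)=\xi_1\xi_2$ satisfies (H1) and (H3) in $\RR^3$, and $x_3$ is a mere parameter in \eqref{a1}. If $\Omega_0=(0,1)^3$, the limit of $t\,u(t)$ is given by \eqref{a10} for $x_3\in(0,1)$ and vanishes for $x_3\notin(0,1)$. It is discontinuous. \qed

\section{Sign-changing solutions}\label{sc}

In this section, $H(\xi)=G(\xi)=|\xi'|^2-|\xi''|^2$ as in Theorem~\ref{tha3}, so that $\alpha=1$. We first show that a positive layer along $\partial\Sigma$, however small, eventually imposes its sign in the whole of $\Sigma$.

\begin{lem}\label{lef1}
Let $u_0\in\mathcal{E}$ and $\lambda\in(0,1)$. If $u_0>0$ in $\Sigma\setminus\lambda\Sigma$, then $t\,u(t)$ converges uniformly to $V_+$. If $u_0<0$ in $\Sigma\setminus\lambda\Sigma$, then $t\,u(t)$ converges uniformly to $V_-$.
\end{lem}

\noindent\textbf{Proof.} The second assertion follows from the first one by changing $u$ into $-u$ and exchanging the roles of $x'$ and $x''$.

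For $r>0$, the complement of $r\Sigma$ is the union of the half-spaces $\{\xi\cdot x\ge r\}$ with $|\xi'|=|\xi''|=1$. As $G$ vanishes on the line $\RR\xi$, the functions $\pm\min\{M,L\,(r-\xi\cdot x)_+\}$ are stationary solutions to \eqref{a1}. Comparing $u$ with them for $r=1$ and $r=\lambda$, we find that $u(t)=0$ outside $\Sigma$ and $u(t)\ge0$ outside $\lambda\Sigma$ for all $t\ge0$. Thus Lemma~\ref{led1} applies, and Lemma~\ref{leb3} gives
\begin{equation}\label{f1}
v_*>0 \;\mbox{ and }\; u(t)>0 \;\mbox{ in }\; \Sigma\setminus\lambda\overline\Sigma\,, \quad t\ge0\,.
\end{equation}

Fix $\nu\in(\lambda,1)$. By \eqref{f1}, there is $c>0$ such that $v_*>c$ on the boundary of $\nu\Sigma$. We claim that $v_*\ge c$ in $\nu\overline\Sigma$. Choose $A>0$ with $4A^2c>1$, and assume for contradiction that
$$
m:=\max_{x\in\nu\overline\Sigma}\ \left( c-v_*(x) \right)\ e^{Ax_1}>0\,.
$$
The maximum is attained at an interior point $\bar x$, where $c-m\,e^{-Ax_1}$ touches $v_*$ from below. Put $E:=m\,e^{-A\bar x_1}$. Then $v_*(\bar x)=c-E$, and the gradient of the test function is $(AE,0,\ldots,0)$. As $v_*$ is a supersolution to \eqref{d3},
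$$
0\le E-c-A^2E^2\le\frac1{4A^2}-c<0\,.
$$
This contradiction proves the claim.

By the claim and the compactness of $\nu\overline\Sigma$, there is $t_1>0$ such that $u(t_1)>0$ in $\nu\overline\Sigma$. In view of \eqref{f1}, $u(t_1)$ is non-negative and its positivity set is $\Sigma$. We apply Theorem~\ref{tha1} and Theorem~\ref{tha2}~(b) with the initial condition $u(t_1)$. The vectors with $G(\xi)=-1$ are those for which $|\xi'|=\sinh\theta$ and $|\xi''|=\cosh\theta$ for some $\theta\ge0$, and then $\sup_{y\in\Sigma}(-\xi\cdot y)=\cosh\theta$. So \eqref{a8} becomes
$$
w_\Omega(x)=\Big( \inf_{\theta\ge0}\left\{ (1-|x''|)\cosh\theta-|x'|\sinh\theta \right\} \Big)_+=2\sqrt{V_+(x)}\,,
$$
and the lemma follows from \eqref{a6}. \qed

\medskip

We conclude by a category argument. Generic oscillations of rescaled solutions were obtained in \cite{VZ02} for other equations, where they are caused by the behaviour of the data at infinity. Here they come from the behaviour near $\partial\Sigma$.

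\medskip

\noindent\textbf{Proof of Theorem~\ref{tha3}.} For $n\ge1$, let $\mathcal{O}_n^\pm$ be the set of $u_0\in\mathcal{E}$ such that $\|t\,u(t)-V_\pm\|_\infty<1/n$ for some $t>n$. It is open in $\mathcal{E}$, since $u_0\mapsto u(t)$ is non-expansive in $L^\infty(\RR^N)$.

Fix $\chi\in\mathcal{E}$ which is positive in $\Sigma$. For $u_0\in\mathcal{E}$ and $\lambda\in(0,1)$, the function $u_0(\cdot/\lambda)$ vanishes outside $\lambda\Sigma$. By Lemma~\ref{lef1}, $u_0(\cdot/\lambda)\pm(1-\lambda)\chi$ belongs to $\mathcal{O}_n^\pm$, and it converges to $u_0$ in $\mathcal{E}$ as $\lambda\to1$. Hence each $\mathcal{O}_n^\pm$ is dense. By Baire's theorem, $\bigcap_n(\mathcal{O}_n^+\cap\mathcal{O}_n^-)$ is a dense $G_\delta$ subset of $\mathcal{E}$, and its elements have the required property. \qed

\appendix
\section{Comparison for the eikonal equation \eqref{a5}}

The following statement is proved by the strict subsolution device of \cite{I87}, with homogeneity taking the place of convexity. We include the short proof because $G$ is not coercive and the domain is arbitrary.

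\begin{prop}\label{prap1}
Let $G\in\mathcal{C}(\RR^N)$ be positively homogeneous of degree $q>0$ and let $U$ be a bounded open set. Let $w_1$ be upper semicontinuous and $w_2$ lower semicontinuous on $\overline U$, both bounded. Assume that $w_1$ is a subsolution and $w_2$ is a supersolution to $-G(\nabla w)=1$ in $U$, and that $w_1\le0\le w_2$ on $\partial U$. Then $w_1\le w_2$ in $U$.
\end{prop}

\noindent\textbf{Proof.} Fix $\theta\in(0,1)$ and assume that the maximum of $\theta w_1-w_2$ over $\overline U$ is positive. It is then attained only in $U$. For $n\ge1$, let $(x_n,y_n)$ maximize
$$
\theta\,w_1(x)-w_2(y)-n\,|x-y|^2
$$
over $\overline U\times\overline U$. Then $|x_n-y_n|\to0$ and, by semicontinuity, every cluster point of $(x_n)$ maximizes $\theta w_1-w_2$. So $x_n$ and $y_n$ lie in $U$ for large $n$. With $\xi_n:=2n(x_n-y_n)$, the two viscosity inequalities read $-G(\xi_n/\theta)\le1$ and $-G(\xi_n)\ge1$. By homogeneity, $1\le-G(\xi_n)\le\theta^q<1$, which is absurd. Hence $\theta w_1\le w_2$, and we let $\theta\to1$. \qed

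\end{document}
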